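\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ch}{\mathcal{C}_h}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[The dynamical area law for disordered oscillators]{A Short Proof of the Dynamical Area Law for Disordered Oscillator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice of harmonic oscillators with random spring constants is cut into boxes. The boxes are prepared independently in thermal or ground states and are then coupled. Abdul-Rahman proved that, in the localized regime, the logarithmic negativity of the evolving state obeys an area law uniformly in time and in the temperatures, with a prefactor that depends on the tiling. We give a short proof of this theorem, which also removes the dependence on the tiling. The negativity is largest at zero temperature. There the state is pure, and its negativity is bounded directly by the correlations across the cut.
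\end{abstract}

\maketitle

\section{Introduction}

After a quantum quench, the entanglement between a region and its complement typically grows until it is proportional to the volume of the region, see e.g., \cite{AC17}. Disorder can stop this growth, and weak entanglement production is one of the features associated with many body localization \cite{NH15}. Rigorous results are most complete for models that reduce to an effective one particle Hamiltonian. For the disordered XY chain, an area law valid at all times was proved in \cite{ARNSS16}.

Disordered harmonic oscillator systems are the bosonic counterpart. Nachtergaele, Sims and Stolz proved zero velocity Lieb-Robinson bounds and exponential clustering for them \cite{NSS12}, followed by area laws for ground and thermal states \cite{NSS13}. Other proofs of the ground state area law are given in \cite{BSW19,ARSS24}. Position and momentum correlations after a quench were shown in \cite{ARSS17} to decay exponentially, uniformly in time.

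The dynamical area law for these systems is due to Abdul-Rahman \cite{AR23}, whose proof is the only one we know of. It starts from a formula for the negativity of a mixed gaussian state in terms of the inverse correlation matrix. That matrix is factored, the singular value inequalities of Weyl, Horn and Fan are applied, and the four blocks of the resulting commutator expression are estimated separately. One block needs an operator norm bound that involves the dual graph of the initial tiling, so the maximum degree of this graph appears in the result.

In this work we replace these steps by two observations. First, raising the temperatures only adds a random displacement to the state. Displacements act locally, so it suffices to treat zero temperature. Second, the state is then pure, and its correlation matrix satisfies $(J\Gamma)^2=-I$, where $J$ is the symplectic form. One block of this identity expresses the negativity through the entries of $\Gamma$ that cross the cut. The area law then follows from H\"older's inequality. The shape of the tiling never enters.

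The ingredients have clear precedents. Writing a gaussian state as a mixture of displaced gaussian states is a standard device, used to bound entanglement by Wolf, Giedke, Kr\"uger, Werner and Cirac \cite{WGKWC04}. The structure of bipartite pure gaussian states is described by Botero and Reznik \cite{BR03}. The closest precedent for our Lemma \ref{lem:bound} is the ground state entropy estimate of Beaud, Sieber and Warzel \cite[Lemma 2.1]{BSW19}; see also \cite{ARSS24} for the negativity, and \cite{MRC12} for an approximate relation in weakly correlated states. The bounds in \cite{BSW19,ARSS24} concern states without position-momentum correlations, and use an a priori norm bound on the momentum correlations. Lemma \ref{lem:bound} needs neither, which is why it applies after a quench. The H\"older estimate in Section \ref{sec:area} follows \cite[Thm 2.2]{ARSS17}. We prove all of these steps below, and use no result of \cite{AR23}.

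Section \ref{sec:model} describes the model and the quench and states the result, Theorem \ref{thm:main}. Section \ref{sec:LN} contains the deterministic part of the proof. Section \ref{sec:area} takes the disorder average.

\section{Model and Main Results}\label{sec:model}

\subsection{Model}
Let $d\geq1$, and let $|\cdot|$ be the $1$-norm on $\Z^d$. For a finite rectangular box $\Lambda\subset\Z^d$, consider on $\cH_\Lambda=\bigotimes_{x\in\Lambda}L^2(\R)$ the Hamiltonian
\begin{equation}\label{eq:H}
H_\Lambda=\sum_{x\in\Lambda}(p_x^2+k_xq_x^2)+\sum_{\substack{\{x,y\}\subset\Lambda\\ |x-y|=1}}(q_x-q_y)^2=p^Tp+q^Th_\Lambda q .
\end{equation}
Here $q=(q_x)_{x\in\Lambda}$ and $p=(p_x)_{x\in\Lambda}$ are the position and momentum operators, with $[q_x,p_y]=i\delta_{x,y}$. The spring constants $k_x$ are i.i.d., with a bounded density supported in $[0,k_{\max}]$. The real symmetric matrix $h_\Lambda$ is the Anderson model on $\ell^2(\Lambda)$. Almost surely,
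\begin{equation}\label{eq:norm}
0<h_\Lambda\leq\Ch^2 I,\qquad \Ch:=\sqrt{4d+k_{\max}} .
\end{equation}

As in \cite{AR23}, we assume that there are $C<\infty$, $\eta>0$ and $s\in(0,1]$ such that, for every box $\Lambda$ and all $x,y\in\Lambda$,
\begin{equation}\label{eq:EFC}
\E\Big(\sup_{|u|\leq1}\big|\langle\delta_x,h_\Lambda^{-1/2}u(h_\Lambda)\delta_y\rangle\big|^s\Big)\leq Ce^{-\eta|x-y|}.
\end{equation}
The supremum runs over functions $u:\R\to\mathbb{C}$ bounded by $1$, and $\E$ is the disorder average. This holds with $s=1/2$ when $d=1$, and with $s=1$ at large disorder in any dimension \cite[Appendix A]{NSS12}.

\begin{remark}
We use only \eqref{eq:norm} and \eqref{eq:EFC}, for $\Lambda$ and for the tiles introduced below. So it makes no difference whether the diagonal of $h_\Lambda$ is read off from \eqref{eq:H} or is taken to be $2d+k_x$ also at boundary sites. Both conventions occur in \cite{AR23}.
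\end{remark}

\subsection{The free boson system}
Put $\omega_\Lambda=h_\Lambda^{1/2}$. In an eigenbasis of $h_\Lambda$, the operator $H_\Lambda$ is a sum of independent oscillators. Its Heisenberg equations are $\dot q=2p$ and $\dot p=-2h_\Lambda q$. For the column vector $r=(q,p)$ this gives
\begin{equation}\label{eq:V}
e^{itH_\Lambda}\,r\,e^{-itH_\Lambda}=V_t\,r,\qquad
V_t=\begin{pmatrix}\cos(2t\omega_\Lambda)&\omega_\Lambda^{-1}\sin(2t\omega_\Lambda)\\ -\omega_\Lambda\sin(2t\omega_\Lambda)&\cos(2t\omega_\Lambda)\end{pmatrix}.
\end{equation}
The matrix $V_t$ is symplectic:
\begin{equation}\label{eq:J}
V_tJV_t^T=V_t^TJV_t=J,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\end{equation}
For a matrix $X$ on $\R^\Lambda\oplus\R^\Lambda$, we write $X^{ij}_{xy}$ for the $(x,y)$ entry of its $(i,j)$ block, where $x,y\in\Lambda$ and $i,j\in\{1,2\}$.

\subsection{The quantum quench}
Tile $\Lambda$ by disjoint boxes $\Lambda_1,\dots,\Lambda_M$, and let $\beta=(\beta_1,\dots,\beta_M)\in(0,\infty]^M$. Let $\varrho_{m,\beta_m}$ be the thermal state $e^{-\beta_mH_{\Lambda_m}}/\Tr e^{-\beta_mH_{\Lambda_m}}$, or the ground state of $H_{\Lambda_m}$ if $\beta_m=\infty$. The state at time $t$ is
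\begin{equation}\label{eq:state}
\varrho_{t,\beta}=e^{-itH_\Lambda}\Big(\bigotimes_{m=1}^M\varrho_{m,\beta_m}\Big)e^{itH_\Lambda}.
\end{equation}
We write $\varrho_{t,\infty}$ when all $\beta_m=\infty$. This state is pure.

Fix any subset $\Lambda_0\subset\Lambda$, not necessarily related to the tiling. Put $\Lambda_0^c=\Lambda\setminus\Lambda_0$ and
\[
\partial\Lambda_0=\{x\in\Lambda_0:\ |x-y|=1\text{ for some }y\in\Lambda_0^c\}.
\]
The logarithmic negativity of a state $\varrho$ on $\cH_\Lambda=\cH_{\Lambda_0}\otimes\cH_{\Lambda_0^c}$ is
\[
\cN(\varrho)=\log\|\varrho^{T_1}\|_1 .
\]
Here $\|\cdot\|_1$ is the trace norm. The partial transpose $T_1$ is the isometry of the Hilbert-Schmidt class determined by $(A\otimes B)^{T_1}=A^T\otimes B$.

\subsection{Results}

\begin{thm}\label{thm:main}
Assume \eqref{eq:EFC}. For every box $\Lambda$, every tiling of $\Lambda$ by boxes $\Lambda_1,\dots,\Lambda_M$, and every $\Lambda_0\subset\Lambda$,
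\begin{equation}\label{eq:main}
\E\Big(\sup_{t\in\R,\ \beta\in(0,\infty]^M}\cN(\varrho_{t,\beta})\Big)\leq C'\,|\partial\Lambda_0|,
\end{equation}
where
\begin{equation}\label{eq:const}
C'=\frac{36}{s}\,C\,\Ch^{2s}\Big(\sum_{v\in\Z^d}e^{-\eta|v|/3}\Big)^2\sum_{v\in\Z^d}|v|\,e^{-\eta|v|/3}.
\end{equation}
\end{thm}

The main theorem of \cite{AR23} (Theorem 2.2 in the arXiv version) asserts that the left side of \eqref{eq:main} is at most $C'(1+\Delta^{s/4})|\partial\Lambda_0|$ for some $C'$ independent of $\Lambda$ and $M$. There $\Delta$ is the maximum degree of the dual graph, that is, the largest number of tiles adjacent to a single tile. Theorem \ref{thm:main} implies this statement. The value \eqref{eq:const} differs from the one computed in \cite{AR23}, but depends on the same parameters $d,k_{\max},C,\eta,s$. We have not optimized it.

We add three comments.
\begin{itemize}
\item[(i)] It is asked in \cite{AR23} whether the dependence on $\Delta$ is real. By \eqref{eq:main}, the averaged negativity per boundary site stays bounded however large $\Delta$ is.
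\item[(ii)] The case $M=1$ is the area law for ground and thermal states \cite{NSS13}. The case $M=|\Lambda|$ is the quench from uncoupled oscillators.
\item[(iii)] If $\Lambda_0$ is one large interior tile and all other tiles are single sites, the bound of \cite{AR23} is of order $|\partial\Lambda_0|^{1+s/4}$. Theorem \ref{thm:main} gives an area law in this case too.
\end{itemize}

\section{Logarithmic Negativity}\label{sec:LN}

Throughout this section the disorder is fixed, with all $k_x>0$.

\subsection{Weyl operators and correlation matrices}
For $f\in\R^\Lambda\oplus\R^\Lambda$, let $\W(f)=e^{if\cdot r}$. This unitary is a tensor product over the sites of $\Lambda$. A state $\varrho$ is (centered) \emph{gaussian}, with real symmetric \emph{correlation matrix} $\Gamma$, if
\[
\Tr[\varrho\,\W(f)]=e^{-\frac14f\cdot\Gamma f}\qquad\text{for all }f.
\]
Tensor products and partial traces of gaussian states are therefore gaussian, and correspond to direct sums and restrictions of correlation matrices. We use three standard facts.
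\begin{itemize}
\item[(G1)] A trace class operator $\varrho$ is determined by the function $f\mapsto\Tr[\varrho\,\W(f)]$, see \cite[Lemma 3.1]{NSS13}.
\item[(G2)] The thermal state of $H_\Lambda$ at inverse temperature $b\in(0,\infty]$ is gaussian, with correlation matrix $\omega_\Lambda^{-1}\coth(b\omega_\Lambda)\oplus\omega_\Lambda\coth(b\omega_\Lambda)$, where $\coth\infty=1$. See e.g., \cite{NSS12,NSS13}.
\item[(G3)] (Williamson normal form \cite{Wil36}; see \cite{BR03} or \cite[Appendix A]{BSW19}.) If $\Gamma$ is the correlation matrix of a gaussian state of $n$ oscillators, then $J\Gamma$ has eigenvalues $\pm i\nu_1,\dots,\pm i\nu_n$ with all $\nu_j\geq1$. The state is unitarily equivalent to a product of $n$ one-oscillator states, the $j$-th of which has eigenvalues $(1-\tau_j)\tau_j^{\ell}$, $\ell=0,1,\dots$, where $\tau_j=(\nu_j-1)/(\nu_j+1)$.
\end{itemize}

Let $\Omega=\bigoplus_m\omega_{\Lambda_m}$ and $\Theta_\beta=\bigoplus_m\coth(\beta_m\omega_{\Lambda_m})$. By \eqref{eq:V} we have $e^{itH_\Lambda}\W(f)e^{-itH_\Lambda}=\W(V_t^Tf)$. Together with (G2), this shows that $\varrho_{t,\beta}$ is gaussian with correlation matrix
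\begin{equation}\label{eq:Gamma}
\Gamma_{t,\beta}=V_t\begin{pmatrix}\Omega^{-1}\Theta_\beta&0\\0&\Omega\,\Theta_\beta\end{pmatrix}V_t^T.
\end{equation}
The matrix $\Theta_\beta$ commutes with $\Omega$, and $\Theta_\beta\geq I=\Theta_\infty$. Also, $\Gamma_{0,\infty}=\Omega^{-1}\oplus\Omega$ satisfies $\Gamma_{0,\infty}J\Gamma_{0,\infty}=J$. Using \eqref{eq:J}, we obtain the two properties on which the proof rests:
\begin{equation}\label{eq:two}
\Gamma_{t,\beta}\geq\Gamma_{t,\infty}\qquad\text{and}\qquad\Gamma_{t,\infty}J\Gamma_{t,\infty}=J.
\end{equation}

\subsection{Reduction to a pure state}

\begin{lem}\label{lem:noise}
If $\varrho$ and $\sigma$ are gaussian states whose correlation matrices satisfy $\Gamma_\varrho\geq\Gamma_\sigma$, then $\cN(\varrho)\leq\cN(\sigma)$.
\end{lem}

\begin{proof}
Let $P$ be the centered, possibly degenerate, normal distribution on $\R^\Lambda\oplus\R^\Lambda$ with covariance $\frac12(\Gamma_\varrho-\Gamma_\sigma)$. The unitary $U_\xi=\W(J\xi)$ satisfies $U_\xi^*\W(f)U_\xi=e^{if\cdot\xi}\W(f)$. Hence
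\[
\int\Tr[U_\xi\sigma U_\xi^*\,\W(f)]\,dP(\xi)=e^{-\frac14f\cdot(\Gamma_\varrho-\Gamma_\sigma)f}\,e^{-\frac14f\cdot\Gamma_\sigma f}=\Tr[\varrho\,\W(f)],
\]
and (G1) gives $\varrho=\int U_\xi\sigma U_\xi^*\,dP(\xi)$. Each $U_\xi$ factors as $U'\otimes U''$ across the cut, so
\[
(U_\xi\sigma U_\xi^*)^{T_1}=(\overline{U'}\otimes U'')\,\sigma^{T_1}\,(\overline{U'}\otimes U'')^*
\]
has the same trace norm as $\sigma^{T_1}$. The triangle inequality gives $\|\varrho^{T_1}\|_1\leq\|\sigma^{T_1}\|_1$.
\end{proof}

\subsection{An upper bound}

\begin{lem}\label{lem:bound}
Let $\sigma$ be a pure gaussian state whose correlation matrix satisfies $\Gamma J\Gamma=J$. Then, for every $\alpha\in(0,1]$,
\begin{equation}\label{eq:bound}
\cN(\sigma)\leq\frac1{2\alpha}\sum_{x\in\Lambda_0,\ y\in\Lambda_0^c}\ \sum_{i,j=1}^2|\Gamma^{ij}_{xy}|^\alpha .
\end{equation}
\end{lem}

\begin{proof}
Split $K=J\Gamma$ according to the sites in $\Lambda_0$ and in $\Lambda_0^c$, and let $Y$ be its off-diagonal part:
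\[
K=\begin{pmatrix}K_{11}&K_{12}\\K_{21}&K_{22}\end{pmatrix},\qquad
Y=\begin{pmatrix}0&K_{12}\\K_{21}&0\end{pmatrix}.
\]
Since $J$ does not couple different sites, $K_{11}$ is the matrix to which (G3) refers for the reduced state $\sigma_1$ on $\Lambda_0$. Denote its eigenvalues by $\pm i\nu_j$, and put $\mu_j=(\nu_j^2-1)^{1/2}$.

We first express $\cN(\sigma)$ through the $\mu_j$. Write $\sigma=|\psi\rangle\langle\psi|$, with Schmidt decomposition $\psi=\sum_nc_n\,e_n\otimes e_n'$. Then
\[
\sigma^{T_1}=\sum_{n,m}c_nc_m\,|\bar e_m\otimes e_n'\rangle\langle\bar e_n\otimes e_m'|
\]
has singular values $c_nc_m$. So $\|\sigma^{T_1}\|_1=(\sum_nc_n)^2=(\Tr\sigma_1^{1/2})^2$, as in \cite{VW02}. Summing the geometric series from (G3), we get
\[
\|\sigma^{T_1}\|_1=\prod_j\frac{1-\tau_j}{(1-\sqrt{\tau_j})^2}=\prod_j(\nu_j+\mu_j).
\]
Now $\log(\nu_j+\mu_j)=\arsinh\mu_j$, and $\arsinh'(v)=(1+v^2)^{-1/2}\leq v^{\alpha-1}$ for $v>0$. Therefore
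\begin{equation}\label{eq:mu}
\cN(\sigma)=\sum_j\arsinh\mu_j\leq\frac1\alpha\sum_j\mu_j^\alpha .
\end{equation}

Next we find the $\mu_j$ in the spectrum of $Y$. The hypothesis says that $K^2=-I$, and the upper left block of this identity is
\[
K_{12}K_{21}=-I-K_{11}^2 .
\]
So the eigenvalues of $K_{12}K_{21}$ are the numbers $\mu_j^2$, each taken twice. The matrix $K_{21}K_{12}$ has the same nonzero eigenvalues, with the same algebraic multiplicities, and $Y^2=K_{12}K_{21}\oplus K_{21}K_{12}$. The eigenvalues $\lambda_k$ of $Y$ thus satisfy
\[
4\sum_j\mu_j^\alpha=\sum_k|\lambda_k|^\alpha\leq\Tr\,(Y^TY)^{\alpha/2}\leq\sum_b\big((Y^TY)_{bb}\big)^{\alpha/2}\leq\sum_{a,b}|Y_{ab}|^\alpha .
\]
The first inequality is Weyl's: for any square matrix and any $\alpha>0$, the sum of the $\alpha$-th powers of the moduli of the eigenvalues is at most the same sum for the singular values \cite{Wey49}. The second and third follow from concavity and subadditivity of $v\mapsto v^{\alpha/2}$, respectively.

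Finally, $J$ only exchanges the two rows belonging to each site and changes a sign, and $\Gamma$ is symmetric. So $\sum_{a,b}|Y_{ab}|^\alpha$ is twice the double sum in \eqref{eq:bound}. Inserting this in \eqref{eq:mu} proves the lemma.
\end{proof}

\section{An Area Law}\label{sec:area}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:two}, Lemma \ref{lem:noise}, and Lemma \ref{lem:bound} with $\alpha=s/3$, almost surely
\begin{equation}\label{eq:det}
\sup_\beta\cN(\varrho_{t,\beta})=\cN(\varrho_{t,\infty})\leq\frac3{2s}\sum_{x\in\Lambda_0,\ y\in\Lambda_0^c}\ \sum_{i,j=1}^2\big|(\Gamma_{t,\infty})^{ij}_{xy}\big|^{s/3}\qquad\text{for all }t.
\end{equation}

By \eqref{eq:norm}, each block of $V_t$ has the form $h_\Lambda^{-1/2}u(h_\Lambda)$ with $|u|\leq\Ch^2$. The matrices $\Omega^{\pm1}$ have the same form on each tile, with $h_{\Lambda_m}$ in place of $h_\Lambda$, and they vanish between different tiles. With $\kappa=C\,\Ch^{2s}$, assumption \eqref{eq:EFC} therefore gives
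\[
\E\Big(\sup_t|(V_t)^{ij}_{xy}|^s\Big)\leq\kappa e^{-\eta|x-y|},\qquad
\E\big(|(\Gamma_{0,\infty})^{ij}_{xy}|^s\big)\leq\kappa e^{-\eta|x-y|}
\]
for all $x,y\in\Lambda$ and all $i,j$. By \eqref{eq:Gamma},
\[
(\Gamma_{t,\infty})^{ij}_{xy}=\sum_{z,w\in\Lambda}\ \sum_{k=1}^2(V_t)^{ik}_{xz}\,(\Gamma_{0,\infty})^{kk}_{zw}\,(V_t)^{jk}_{yw}.
\]
Insert this in \eqref{eq:det}, use subadditivity of $v\mapsto v^{s/3}$, and apply H\"older's inequality with exponents $(3,3,3)$ to each term. There are eight choices of $(i,j,k)$, so
\begin{equation}\label{eq:avg}
\E\Big(\sup_{t,\beta}\cN(\varrho_{t,\beta})\Big)\leq\frac{12\kappa}{s}\sum_{x\in\Lambda_0,\ y\in\Lambda_0^c}\ \sum_{z,w\in\Lambda}e^{-\eta(|x-z|+|z-w|+|w-y|)/3}.
\end{equation}

It remains to count. For every $v\in\Z^d$,
\begin{equation}\label{eq:count}
\#\{x\in\Lambda_0:\ x+v\in\Lambda_0^c\}\leq|v|\,|\partial\Lambda_0|.
\end{equation}
To see this, fix a shortest lattice path $0=v_0,v_1,\dots,v_{|v|}=v$. If $x$ is counted in \eqref{eq:count}, the path $(x+v_n)_n$ stays in the box $\Lambda$ and leaves $\Lambda_0$. Hence $x\in\partial\Lambda_0-v_n$ for some $0\leq n<|v|$, which proves \eqref{eq:count}.

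In \eqref{eq:avg} substitute $a=z-x$, $b=w-z$, $c=y-w$, and use \eqref{eq:count} with $v=a+b+c$. The right side of \eqref{eq:avg} is then at most
\[
\frac{12\kappa}{s}\,|\partial\Lambda_0|\sum_{a,b,c\in\Z^d}(|a|+|b|+|c|)\,e^{-\eta(|a|+|b|+|c|)/3}=C'\,|\partial\Lambda_0|.\qedhere
\]
\end{proof}

\end{document}
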